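\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm2}{Theorem}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
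\newcommand{\ps}[1]{[[ #1 ]]}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{On universal norms of $p$-units in non-commutative $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \footnotesize
\noindent Kato proved a conjecture of Coates by showing that, up to finite index, a $p$-unit which is a universal norm from the cyclotomic $\Zp$-extension is a universal norm from a Kummer tower. He asked what happens for non-commutative $p$-adic Lie extensions in general. We show that the statement fails, even when there is no local obstruction. For every number field and every odd prime $p$, we construct a metabelian $p$-adic Lie extension without local obstruction for which the index is infinite. Over an abelian number field, only roots of unity remain as universal norms. We then give two-dimensional examples over $\Q(\mu_p)$ which are unramified outside $p$ and totally ramified at $p$. In the other direction, assuming $\mu=0$, we extend Kato's theorem to nilpotent towers whose eigenvalues avoid those of the cyclotomic Iwasawa module.
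\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime. For a number field $F$, we write $F^{\cyc}$ for its cyclotomic $\Zp$-extension and set $\E(F)=\Op_F[1/p]^\times\ot\Zp$. The group of universal norms of an algebraic extension $\mL$ of $F$ is
\[ U(\mL/F)=\bigcap_{L}N_{L/F}\,\E(L),\]
where $L$ runs through the finite extensions of $F$ in $\mL$. By compactness, it consists of the bottom terms of the norm compatible systems of $p$-units in $\mL/F$. Kuz'min \cite{Kuz} showed that $U(F^{\cyc}/F)$ has $\Zp$-rank $r_1(F)+r_2(F)$.

Call a Galois extension $F_\infty/F$ \emph{admissible} if it contains $F^{\cyc}$, is ramified at only finitely many primes, and has a $p$-adic Lie group as its Galois group. When this group is commutative and $F$ has only one prime above $p$, the group $U(F_\infty/F)$ has finite index in $\E(F)$. Kato \cite{Kato} records this as a consequence of the work of Coates and Sujatha \cite{CS}, and asks what happens for non-commutative Lie extensions. In the same paper, he proves the conjecture of Coates that
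\[ U(F^{\cyc}/F)/U(F_\infty/F) \ \mbox{ is finite for }\ F_\infty=F\big(\mu_{p^\infty},a_1^{1/p^\infty},\dots,a_r^{1/p^\infty}\big),\]
where $a_1,\dots,a_r\in F^\times$.

For a general admissible extension, local class field theory gives an evident obstruction. For instance, no positive power of $p$ is a universal norm from an extension of $\Q$ whose completion at $p$ contains the unramified $\Zp$-extension of $\Qp$. The following condition, which Kato's towers satisfy, removes this obstruction.

\begin{itemize}
\item[(L)] For every prime $v$ of $F$ above $p$, the abelianization of the decomposition group of $\Gal(F_\infty/F)$ at $v$ has dimension one.
\end{itemize}

Under (L), a subgroup of finite index in $U(F^{\cyc}/F)$ consists of elements which are local norms at all places from all layers of $F_\infty/F$ (Proposition \ref{local norms}). One is therefore asking for a Hasse principle.

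\begin{question}
If $F_\infty/F$ is admissible and satisfies $\mathrm{(L)}$, is $U(F^{\cyc}/F)/U(F_\infty/F)$ finite?
\end{question}

Our main result is that the answer is negative for every $F$ and every odd $p$.

\begin{thm2}[Theorem \ref{main theorem}]
Let $F$ be a number field, and let $k$ be the largest totally real subfield of $F$ which is abelian over $\Q$. There is an admissible extension $F_\infty/F$ with metabelian Galois group which satisfies $\mathrm{(L)}$ and for which
\[\rank_{\Zp}\Big(U(F^{\cyc}/F)/U(F_\infty/F)\Big)\geq |k:\Q|.\]
If $F$ is abelian over $\Q$, then $U(F_\infty/F)$ is finite.
\end{thm2}

We explain the idea for $F=\Q$. Let $K$ be an imaginary quadratic field in which $p$ splits. Its anticyclotomic $\Zp$-extension gives a local obstruction for the element $p$, which corresponds to the trivial zero of a $p$-adic $L$-function (cf.\ Gross \cite{Gross}). We deform the anticyclotomic character in the cyclotomic direction and twist it by characters of $p$-power order which are nontrivial at $p$. The local obstruction then becomes finite, but it is still visible modulo a power of $p$. It is the image of a global obstruction, and the global obstruction lies in an Iwasawa module without $\Zp$-torsion. The latter obstruction must therefore have infinite order.

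The ingredients have antecedents. The relation between cup products and norms of $p$-units was studied by McCallum and Sharifi \cite{MS} and by Sharifi \cite{ShM}. The absence of torsion is a form of Iwasawa's theorem that the minus part has no nonzero finite submodule \cite{Iw}, combined with the theorem of Ferrero and Washington \cite{FW}. We obtain it from a free resolution of length one, as in the works of Greenberg \cite{G11} and Nichifor and Palvannan \cite{NP}. The persistence of zeros under twists of $p$-power order is the phenomenon behind Kida's formula \cite{Kida}.

The extensions above are ramified at auxiliary primes and may have large dimension. Our next result, which uses computations of Sharifi \cite{ShE}, shows that neither feature is responsible for the failure.

\begin{thm2}[Theorem \ref{dimension two}]
Let $p<1000$ be an irregular prime and $F=\Q(\mu_p)$. There is an admissible extension $F_\infty/F$ with non-commutative Galois group $\Zp\rtimes\Zp$ which is unramified outside $p$, is totally ramified at $p$ and satisfies $\mathrm{(L)}$, and for which $U(F^{\cyc}/F)/U(F_\infty/F)$ is infinite.
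\end{thm2}

Finally, suppose that $\Gal(F_\infty/F^{\cyc})$ is a nilpotent pro-$p$ group and that the $\mu$-invariant of $F^{\cyc}/F$ vanishes. We show in Proposition \ref{nilpotent} that the index is then finite unless there is a multiplicative relation between certain eigenvalues. This gives Kato's conclusion for all such towers of mixed Tate type (Corollary \ref{mixed Tate}). We do not expect our counterexamples to come from geometry, and we do not decide the question for the division tower of an elliptic curve without complex multiplication.

The paper is arranged as follows. Section \ref{algebra} contains three algebraic lemmas. In Section \ref{generalities}, we treat local norms and describe the global obstruction. The construction and the proof of Theorem \ref{main theorem} occupy Section \ref{construction}. Section \ref{complements} deals with two-dimensional and nilpotent towers.

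\section{Algebraic preliminaries} \label{algebra}

\subsection{Matrices over commutative rings}

The first lemma will be used to lift cohomology classes with a controlled loss.

\begin{lemma} \label{Cramer}
Let $R$ be a commutative $\Zp$-algebra and $\e:R\lra\Zp$ a homomorphism of $\Zp$-algebras. Let $D:R^t\lra R^s$ be an $R$-linear map such that the cokernel of $\e(D):\Zp^t\lra\Zp^s$ is finite of order $p^a$. Then $\e(\ker D)$ contains $p^a\ker\e(D)$.
\end{lemma}

\begin{proof}
We may assume $s\geq 1$. The $s\times s$ minors of $\e(D)$ generate $p^a\Zp$. Hence there is a coordinate inclusion $j:R^s\lra R^t$ such that the determinant $\delta$ of $Dj$ satisfies $\e(\delta)\in p^a\Zp^\times$. Let $D'$ be the adjugate of $Dj$. Given $\bar x\in\ker\e(D)$, choose a lift $x\in R^t$ and put
\[ y=\delta x-jD'Dx.\]
Then $Dy=\delta Dx-\delta Dx=0$ and $\e(y)=\e(\delta)\bar x$.
\end{proof}

\begin{lemma} \label{torsion free}
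Let $A$ be a commutative local $\Zp$-algebra with residue field $\Fp$ which is free of finite rank over $\Zp$, and put $B=A\ps{T}$. Let $D$ be an endomorphism of $B^s$ with determinant $f$ and cokernel $\X$. Suppose that $\X\ot_A\Fp$ is finite. Then $f\X=0$, and both $B/fB$ and $\X$ are free of finite rank over $\Zp$.
\end{lemma}

\begin{proof}
The adjugate of $D$ shows that $f\X=0$. The reduction of $D$ over $\Fp\ps{T}$ has finite cokernel, so the image of $f$ in $\Fp\ps{T}$ is nonzero. By the Weierstrass division theorem, $B/fB$ is free of finite rank over $A$, and hence over $\Zp$. In particular, $\X$ is finitely generated over $\Zp$.

Now $D$ induces an endomorphism of the finite free $\Fp\ps{T}$-module $(B/pB)^s$. Its cokernel $\X/p\X$ is finite, so it is injective. If $px=Dy$ with $x,y\in B^s$, it follows that $y=py'$ for some $y'$, and then $x=Dy'$. Thus $\X$ has no $p$-torsion.
\end{proof}

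\subsection{Homology of nilpotent groups}

The next lemma is needed only in Subsection \ref{nilpotent subsection}. By the eigenvalues of an operator on a finitely generated $\Zp$-module, we mean its eigenvalues after extension of scalars to $\overline{\Q}_p$.

\begin{lemma} \label{eigenvalues}
Let $G$ be a compact $p$-adic Lie group, $H$ a closed normal nilpotent pro-$p$ subgroup, and $\ga\in G$. Let $M$ be a compact $\Zp\ps{G}$-module which is finitely generated over $\Zp\ps{H}$. Then every eigenvalue of $\ga$ on $H_1(H,M)$ has the form $\alpha_1\cdots\alpha_j\beta$, where $j\geq 1$, the $\alpha_i$ are eigenvalues of $\ga$ on $H^{\ab}$, and $\beta$ is an eigenvalue of $\ga$ on $M_H$.
\end{lemma}

\begin{proof}
The ring $\Zp\ps{H}$ is Noetherian \cite{Laz}. Since $H$ has a finite central series with procyclic quotients, the augmentation ideal $I$ of $\Zp\ps{H}$ is polycentral. It therefore has the Artin--Rees property (see \cite[Section 4.2]{MR}).

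Write $M=P/N$, where $P$ is a finite free $\Zp\ps{H}$-module, and choose $r\geq 1$ with $N\cap I^{r+1}P\subseteq IN$. The natural map $H_1(H,M)\lra H_1(H,M/I^rM)$ is the map
\[ \frac{N\cap IP}{IN}\lra\frac{(N+I^rP)\cap IP}{IN+I^{r+1}P},\]
which is injective by the choice of $r$. It commutes with $\ga$, since the submodules $I^jM$ are stable under $G$. Hence each eigenvalue on $H_1(H,M)$ occurs, for some $1\leq j\leq r$, on
\[ H_1(H,I^{j-1}M/I^jM)=H^{\ab}\ot_{\Zp}I^{j-1}M/I^jM.\]
As $I/I^2\cong H^{\ab}$, this module is a quotient of $(H^{\ab})^{\ot j}\ot_{\Zp}M_H$.
\end{proof}

\section{Generalities on universal norms} \label{generalities}

In this section, $F$ is a number field and $S$ is a finite set of its places which contains those above $p$ and $\infty$. Let $F_S$ be the maximal extension of $F$ unramified outside $S$, and write $G_S(L)=\Gal(F_S/L)$ for $F\subseteq L\subseteq F_S$. For $L$ finite over $F$, Kummer theory gives
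\[ \E(L)\subseteq \Op_{L,S}^\times\ot\Zp=H^1(G_S(L),\Zp(1)),\]
and norms correspond to corestrictions.

\subsection{Local norms}

For a local field $\mathcal{K}$, write $\widehat{\mathcal{K}}^\times$ for the pro-$p$ completion of $\mathcal{K}^\times$.

\begin{proposition} \label{local norms}
Suppose that $F_\infty/F$ is admissible and satisfies $\mathrm{(L)}$. There is an integer $t$ with the following property. For every $u\in U(F^{\cyc}/F)$, every finite extension $L$ of $F$ in $F_\infty$ and every place $w$ of $L$, lying above $v$ say, the element $u^{p^t}$ belongs to $N_{L_w/F_v}\widehat{L}_w^\times$.
\end{proposition}

\begin{proof}
We may assume that $L/F$ is Galois. There is nothing to prove at the archimedean places, as $p$ is odd. If $v$ is finite and prime to $p$, then $u$ lies in the finite group $\Op_{F_v}^\times\ot\Zp$. This group consists of norms unless $v$ is one of the finitely many primes ramified in $F_\infty$.

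Let $v$ lie above $p$, with decomposition group $G_v$. By (L), the kernel of $G_v^{\ab}\lra\Gal(F^{\cyc}/F)$ is finite. As $u$ is a local norm from every layer of $F^{\cyc}/F$, the local reciprocity map sends $u$ into this kernel. So $u^{p^t}$ has trivial image for a $t$ independent of $u$, and local class field theory gives the claim.
\end{proof}

\subsection{Cohomology with coefficients in a local ring}

All cohomology groups are continuous. We shall use the following standard fact.

\begin{proposition} \label{two term}
Let $R$ be a commutative Noetherian complete local ring with residue field $\Fp$. Let $\chi:G_S(F)\lra R^\times$ be a continuous character with nontrivial reduction. There is an $R$-linear map $D:R^t\lra R^s$ such that, for every ideal $J$ of $R$ and compatibly with inclusions of ideals,
\[ H^1\big(G_S(F),(R/J)(\chi)\big)=\ker(D\ot R/J),\qquad H^2\big(G_S(F),(R/J)(\chi)\big)=\coker(D\ot R/J).\]
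If $F$ is totally real and $\chi$ is trivial on all complex conjugations, then $s=t$.
\end{proposition}

\begin{proof}
The complex $R\Ga(G_S(F),R(\chi))$ is perfect, and its formation commutes with derived base change to $R/J$ (see \cite[Proposition 1.6.5]{FK}). Represent it by a minimal complex of finite free modules. The rank of the term of degree $i$ is then $\dim_{\Fp}H^i(G_S(F),\Fp(\chi))$. This is zero for $i=0$ by hypothesis, and for $i\geq 3$ because $p$ is odd. The last assertion is Tate's global Euler characteristic formula \cite[(8.7.4)]{NSW}.
\end{proof}

\subsection{The global obstruction}

\begin{lemma} \label{obstruction}
Let $V$ be a finite free $\Zp$-module with a continuous action of $G_S(F)$, and let $F\subseteq\mL\subseteq F_S$. Suppose that $c\in H^1(G_S(F),V)$ is represented by a cocycle $z$ which vanishes on $G_S(\mL)$. Then, for every $u\in U(\mL/F)$, we have $u\cup c=0$ in $H^2(G_S(F),V(1))$.
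\end{lemma}

\begin{proof}
Fix $n$, and let $c_n$ be the reduction of $c$ modulo $p^n$. The elements $g$ with $z(g)\in p^nV$ form an open subgroup containing $G_S(\mL)$. Its fixed field $L$ is a finite extension of $F$ in $\mL$ over which $c_n$ becomes trivial. Writing $u=N_{L/F}x$ with $x\in\E(L)$, we get
\[ u\cup c_n=\mathrm{cor}_{L/F}\big(x\cup\mathrm{res}_{L/F}\,c_n\big)=0.\]
The groups $H^1(G_S(F),(V/p^nV)(1))$ are finite, so $H^2(G_S(F),V(1))$ is the inverse limit of the groups $H^2(G_S(F),(V/p^nV)(1))$. The lemma follows.
\end{proof}

For $\mL$ as in the lemma, put
\[ H^i_{\Iw}(\mL)=\varprojlim_L H^i(G_S(L),\Zp(1)),\]
where $L$ runs through the finite extensions of $F$ in $\mL$. For each such $L$, there is an exact sequence
\begin{equation} \label{class group sequence}
0\lra\Cl(\Op_{L,S})\ot\Zp\lra H^2(G_S(L),\Zp(1))\lra\bigoplus_{w}\Zp\lra\Zp\lra 0,
\end{equation}
where $w$ runs through the finite places of $L$ above $S$. Every finite prime is finitely decomposed in $F^{\cyc}$. Consequently, $H^2_{\Iw}(F^{\cyc})$ is finitely generated over $\Zp$ whenever the classical $\mu$-invariant of $F^{\cyc}/F$ is zero.

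\section{Extensions with few universal norms} \label{construction}

We fix a number field $F$, a totally real subfield $k$ of degree $d$, and an imaginary quadratic field $K_0$. Put $K=kK_0$. Until the end of Proposition \ref{main prop}, we assume the following.

\begin{itemize}
\item[(S1)] The prime $p$ splits in $K_0$, say as $\p\bar\p$, and some prime number ramifies in $K_0$ but not in $k$.
\item[(S2)] Leopoldt's conjecture holds for $k$ and $p$.
\item[(S3)] The $\mu$-invariant of $K^{\cyc}/K$ is zero.
\end{itemize}

Let $\tilde k$ be the Galois closure of $k$ over $\Q$. By (S1), the field $K_0$ is not contained in $\tilde k(\mu_{p^\infty})$. In particular, $\mu_p\not\subseteq K$. Thus, if $\theta$ denotes the quadratic character of $K/k$, both $\Fp(\theta)$ and $\Fp(\theta)(1)$ are nontrivial Galois modules.

Let $S_0$ be the set of places of $k$ which lie above $p$ or $\infty$, or ramify in $K$. We say that a prime number $q$ is \emph{auxiliary} if it is congruent to $1$ modulo $p$, splits completely in $k$ and is inert in $K_0$. For such a $q$, let $S(q)$ consist of $S_0$ and the primes of $k$ above $q$.

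\subsection{Anticyclotomic characters}

For each prime $v$ of $k$ above $p$, we choose the decomposition group at $v$ to be that of a prime above $\p$. The character $\theta$ is trivial on this group. By local class field theory, a class $c\in H^1(G_{S_0}(k),\Zp(\theta))$ therefore gives a homomorphism
\[ c_v:\widehat{k}_v^\times\lra\Zp.\]

\begin{lemma} \label{anticyclotomic}
Let $S=S_0$, or let $S=S(q)$ for an auxiliary prime $q$.

$(a)$ The module $H^1(G_S(k),\Zp(\theta))$ is free of rank $d$ and is independent of $S$. For each $v\mid p$, the restrictions to $\Op_{k_v}^\times$ of the homomorphisms $c_v$ span the space of continuous homomorphisms $\Op_{k_v}^\times\lra\Qp$.

$(b)$ The group $H^2(G_S(k),\Zp(\theta))$ is finite, and its order $p^a$ is independent of $S$.
\end{lemma}

\begin{proof}
Let $Y$ be the $\theta$-part of the maximal abelian pro-$p$ quotient of $G_S(K)$. As $K/k$ has degree prime to $p$, we have
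\[ H^1(G_S(k),\Zp(\theta))=\Hom(Y,\Zp),\qquad H^1(G_S(k),(\Qp/\Zp)(\theta))=\Hom(Y,\Qp/\Zp).\]
At a prime of $K$ above an auxiliary prime $q$, the Sylow $p$-subgroup of $\mathbb{F}_{q^2}^\times$ lies in $\mathbb{F}_q^\times$ and so has trivial $\theta$-part. Hence $Y$ is independent of $S$. The $\theta$-part of $\Op_K^\times\ot\Zp$ is trivial, because $K$ is a CM field not containing $\mu_p$. Class field theory then shows that the product, over $v\mid p$, of the groups of principal units of $k_v$ embeds in $Y$ with finite index. This proves (a).

Since $\theta$ is totally odd, the Euler characteristic formula gives
\[ \rank_{\Zp}H^1(G_S(k),\Zp(\theta))-\rank_{\Zp}H^2(G_S(k),\Zp(\theta))=d.\]
So $H^2(G_S(k),\Zp(\theta))$ is finite. It is then isomorphic to the quotient of $\Hom(Y,\Qp/\Zp)$ by its maximal divisible subgroup, and (b) follows.
\end{proof}

Fix a basis $c_1,\dots,c_d$ of $H^1(G_{S_0}(k),\Zp(\theta))$. The $\Zp$-module $\E(k)$ is free, since $k$ is totally real and $p$ is odd. We call an element of $U(k^{\cyc}/k)$ \emph{primitive} if it is not the $p$-th power of an element of $U(k^{\cyc}/k)$.

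\begin{lemma} \label{detection}
There is an integer $e\geq 1$ such that, for every primitive $u\in U(k^{\cyc}/k)$, we have $c_{i,v}(u)\notin p^e\Zp$ for some $i$ and some $v\mid p$.
\end{lemma}

\begin{proof}
By the theory of elementary divisors, it is enough to show that $u\mapsto(c_{i,v}(u))_{i,v}$ is injective on $U(k^{\cyc}/k)$.

Let $\lambda_v:\widehat k_v^\times\lra\Qp$ be given by the logarithm of the cyclotomic character. We claim that $\lambda_v,c_{1,v},\dots,c_{d,v}$ span $\Hom(\widehat k_v^\times,\Qp)$. By Lemma \ref{anticyclotomic}(a), we need only find a nonzero unramified homomorphism in their span.

Let $\chi:\Gal(\overline{\Q}/K_0)\lra\Zp$ cut out the $\Zp$-extension of $K_0$ which is unramified outside $\bar\p$, and let $\pi$ generate a positive power of $\p$. The reciprocity law gives $\chi_{\p}(\pi)=-\chi_{\bar\p}(\pi)$. The right-hand side is nonzero, because $\chi_{\bar\p}$ has finite kernel on the local units $\Zp^\times$ and $\pi$ is not a root of unity. Thus $\chi_\p$ is nonzero and unramified, and so is its restriction to the Galois group of $k_v$. Now decompose $\chi=\chi^++\chi^-$ under complex conjugation. The even part is a multiple of the logarithm of the cyclotomic character, and the restriction of the odd part to $K$ is a linear combination of the $c_i$. This proves the claim.

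Suppose that $u\in U(k^{\cyc}/k)$ is killed by all the $c_{i,v}$. It is also killed by each $\lambda_v$, as it is a local norm from every layer of $k^{\cyc}/k$. By the claim, $u$ has finite order in $\widehat k_v^\times$ for every $v\mid p$. In particular, $u\in\Op_k^\times\ot\Zp$, and (S2) gives $u=1$.
\end{proof}

\subsection{The choice of an auxiliary prime}

The integers $a$ and $e$ above depend only on $k$, $K_0$ and $p$. Choose $b\geq 0$ with $p^b\geq|F:\Q|$, and set
\[ n=a+e,\qquad m=n+b.\]

\begin{lemma} \label{Chebotarev}
There is an auxiliary prime $q\equiv 1\pmod{p^m}$ such that $p$ is not a $p$-th power modulo $q$.
\end{lemma}

\begin{proof}
The field $N=\tilde kK_0(\mu_{p^m})$ has an automorphism which is trivial on $\tilde k(\mu_{p^m})$ and nontrivial on $K_0$. Every subfield of $N$ is totally real or CM, and $\Q(p^{1/p})$ is neither. So $N(p^{1/p})/N$ has degree $p$, and the automorphism can be extended so as to move $p^{1/p}$. By the Chebotarev density theorem, the extended automorphism is a Frobenius element at some unramified prime $q$. This prime has the required properties.
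\end{proof}

We fix such a $q$ and write $S=S(q)$ and $G_S=G_S(k)$. Let $M$ be the subfield of $\Q(\mu_q)$ of degree $p^m$. Then $p$ is inert in $M$. Put
\[ C=\Gal(M/\Q),\qquad C'=C^{p^b},\qquad \Ga=\Gal(k^{\cyc}/k),\]
so that $C'$ is cyclic of order $p^n$. The primes above $q$ are totally ramified in $kM/k$ and unramified in $k^{\cyc}/k$. Hence $\Gal(Mk^{\cyc}/k)=C\times\Ga$. We set
\[ \nu=\sum_{g\in C'}g,\qquad A=\Zp[C]/(\nu),\qquad R=\Zp\ps{C\times\Ga},\qquad B=R/\nu R=A\ps{\Ga}.\]
The ring $A$ is isomorphic to the quotient of $\Zp[x]$ by the monic polynomial $(x^{p^m}-1)/(x^{p^b}-1)$, and so is as in Lemma \ref{torsion free}. The augmentation $\e:R\lra\Zp$ induces a map $B\lra\Z/p^n\Z$.

Let $\iota:G_S\lra R^\times$ be the tautological character. We shall study the $B$-module
\[ \X=H^2\big(G_S,B(\theta\iota)(1)\big).\]

\begin{proposition} \label{X free}
The module $\X$ is free of finite rank over $\Zp$. Moreover, there is an element $f\in B$ such that $V=(B/fB)(\theta\iota)$ is free of finite rank over $\Zp$ and the natural map $\X\lra H^2(G_S,V(1))$ is an isomorphism.
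\end{proposition}

\begin{proof}
The character of $B(\theta\iota)(1)$ has nontrivial reduction and is trivial on complex conjugations. By Proposition \ref{two term}, the module $\X$ is the cokernel of a square matrix over $B$. The same proposition gives
\[ \X\ot_A\Fp=H^2\big(G_S,\Fp\ps{\Ga}(\theta\iota)(1)\big).\]
By Shapiro's lemma, this group is the $\theta$-part of $H^2_{\Iw}(K^{\cyc})/p$, which is finite by (S3). We may therefore apply Lemma \ref{torsion free}, taking $f$ to be the determinant of the matrix. Finally, Proposition \ref{two term} identifies $H^2(G_S,V(1))$ with $\X/f\X$, which is $\X$.
\end{proof}

\begin{proposition} \label{injective}
There are classes $\tilde c_1,\dots,\tilde c_d\in H^1(G_S,B(\theta\iota))$ such that the map
\[ \Phi:U(k^{\cyc}/k)\lra\X^d,\qquad u\longmapsto(u\cup\tilde c_1,\dots,u\cup\tilde c_d),\]
is injective.
\end{proposition}

\begin{proof}
Let $D$ be the map which Proposition \ref{two term} attaches to $R(\theta\iota)$. By Lemma \ref{anticyclotomic}(b), the cokernel of $\e(D)$ has order $p^a$. Lemma \ref{Cramer} then provides a class in $H^1(G_S,R(\theta\iota))$ which maps to $p^ac_i$ under the augmentation. Let $\tilde c_i$ be its image in $H^1(G_S,B(\theta\iota))$.

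For $v\mid p$, consider the composite
\[ \X\lra H^2\big(G_S,(\Z/p^n\Z)(\theta)(1)\big)\lra H^2(k_v,\mu_{p^n})\cong\Z/p^n\Z.\]
Up to sign, it sends $u\cup\tilde c_i$ to the class of $p^ac_{i,v}(u)$. Since $n=a+e$, Lemma \ref{detection} shows that $\Phi(u)\neq 0$ for every primitive $u$. Every nontrivial element of $U(k^{\cyc}/k)$ has the form $u^{p^j}$ with $u$ primitive and $j\geq 0$. As $\X$ is torsion-free by Proposition \ref{X free}, we conclude that $\Phi$ is injective.
\end{proof}

\subsection{The main theorem}

Let $z_i:G_S\lra V$ be a continuous cocycle representing the image of $\tilde c_i$. The action of $G_S$ on $V$ factors through the abelian group $\Delta=\Gal(KMk^{\cyc}/k)$, which has dimension one. We obtain a continuous homomorphism
\[ G_S\lra V^d\rtimes\Delta,\qquad g\longmapsto\big((z_1(g),\dots,z_d(g)),\,g|_{KMk^{\cyc}}\big).\]
Let $k_\infty$ be the fixed field of its kernel, and set $F_\infty=Fk_\infty$.

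\begin{proposition} \label{main prop}
Suppose that $\mathrm{(S1)}$--$\mathrm{(S3)}$ hold. Then $F_\infty/F$ is admissible, has metabelian Galois group and satisfies $\mathrm{(L)}$. Furthermore, $N_{F/k}$ is trivial on $U(F_\infty/F)$.
\end{proposition}

\begin{proof}
The group $\Gal(F_\infty/F)$ is a closed subgroup of the metabelian $p$-adic Lie group $V^d\rtimes\Delta$. The field $F_\infty$ contains $F^{\cyc}$ and is unramified over $F$ outside the primes above $S$. So the extension is admissible.

We next check (L). Let $v$ be a prime of $F$ above $p$, with decomposition group $G_v\subseteq V^d\rtimes\Delta$. The prime $p$ is inert in $M$ and totally ramified in $\Q^{\cyc}$. Hence its decomposition group in $M\Q^{\cyc}/\Q$ is the whole of $C\times\Gal(\Q^{\cyc}/\Q)$. The image of $G_v$ in this abelian pro-$p$ group has index at most $|F_v:\Qp|\leq p^b$, and so contains $C'\times 1$. Choose $g\in G_v$ mapping to a generator of $C'\times 1$. Since $p$ splits in $K_0$, we have $\theta(g)=1$. Therefore
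\[ 1+g+\cdots+g^{p^n-1}\]
acts on $V$ as multiplication by $\nu$, which is zero. It follows that the $g$-coinvariants of $G_v\cap V^d$ are killed by $p^n$, so that $G_v\cap V^d$ has finite image in $G_v^{\ab}$. As the image of $G_v$ in $\Delta$ has dimension one, (L) holds.

Now let $u\in U(k_\infty/k)$, which is a subgroup of $U(k^{\cyc}/k)$. Each $z_i$ vanishes on $G_S(k_\infty)$. By Lemma \ref{obstruction}, the image of $u\cup\tilde c_i$ in $H^2(G_S,V(1))$ is zero. Thus $\Phi(u)=0$ by Proposition \ref{X free}, and $u=1$ by Proposition \ref{injective}. We have shown that $U(k_\infty/k)$ is trivial.

Finally, for every finite extension $L$ of $k$ in $k_\infty$, we have
\[ N_{F/k}\,U(F_\infty/F)\subseteq N_{FL/k}\,\E(FL)\subseteq N_{L/k}\,\E(L).\]
Hence $N_{F/k}\,U(F_\infty/F)$ is contained in $U(k_\infty/k)$.
\end{proof}

\begin{theorem} \label{main theorem}
Let $F$ be a number field, and let $k$ be the largest totally real subfield of $F$ which is abelian over $\Q$. There is an admissible extension $F_\infty/F$ with metabelian Galois group which satisfies $\mathrm{(L)}$ and for which
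\[\rank_{\Zp}\Big(U(F^{\cyc}/F)/U(F_\infty/F)\Big)\geq |k:\Q|.\]
If $F$ is abelian over $\Q$, then $U(F_\infty/F)$ is finite.
\end{theorem}

\begin{proof}
Choose any imaginary quadratic field $K_0$ satisfying (S1). The fields $k$ and $K$ are abelian over $\Q$. So (S2) holds by Brumer \cite{Br}, and (S3) holds by Ferrero and Washington \cite{FW}. Let $F_\infty$ be as in Proposition \ref{main prop}. Then $N_{F/k}\,U(F^{\cyc}/F)$ is a quotient of $U(F^{\cyc}/F)/U(F_\infty/F)$, and we bound its rank from below.

Put $k'=F\cap k^{\cyc}$, and let $u\in U(k^{\cyc}/k)$. By compactness, $u=N_{k'/k}u'$ for some $u'\in U(k^{\cyc}/k')$. Since $F$ and $k^{\cyc}$ are linearly disjoint over $k'$, we have $u'\in U(F^{\cyc}/F)$. Also, $N_{F/k}u'=u^{|F:k'|}$. Hence the rank of $N_{F/k}\,U(F^{\cyc}/F)$ is at least that of $U(k^{\cyc}/k)$, which is $|k:\Q|$ by Kuz'min's theorem.

If $F$ is abelian over $\Q$, then $U(F^{\cyc}/F)$ itself has rank $r_1(F)+r_2(F)=|k:\Q|$. So $U(F_\infty/F)$ has rank zero.
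\end{proof}

\begin{remark}
The assumption that $k$ is abelian served only to verify (S2) and (S3). For any totally real field $F$ satisfying these two conditions, Proposition \ref{main prop} with $k=F$ gives an admissible extension which satisfies (L) and has no nontrivial universal norm.
\end{remark}

\section{Two-dimensional and nilpotent towers} \label{complements}

\subsection{Totally ramified extensions of $\Q(\mu_p)$}

In this subsection, $F=\Q(\mu_p)$ and $S$ consists of the places above $p$ and $\infty$. We write $G_S=G_S(F)$, $\Ga=\Gal(F^{\cyc}/F)$ and $\La=\Zp\ps{\Ga}$. Let $\kappa:\Ga\lra 1+p\Zp$ be the cyclotomic character, $\iota:G_S\lra\La^\times$ the tautological character, and $\zeta$ a primitive $p$-th root of unity.

Each layer of $F^{\cyc}/F$ has a single prime above $p$, and this prime is principal. Hence (\ref{class group sequence}) identifies $H^2(G_S,\Zp(1))$ with $\Cl(\Op_F)\ot\Zp$. It also identifies $H^2_{\Iw}(F^{\cyc})$ with the inverse limit $X$ of the $p$-class groups of the layers. We use the following facts, which are known for all $p<1000$.

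\begin{itemize}
\item[(i)] The prime $p$ does not divide the class number of the maximal real subfield of $F$. Consequently, the elements $1-\zeta^j$ with $p\nmid j$ generate $\E(F)$ (see \cite[Chapter 8]{Wash}).
\item[(ii)] The module $X$ is a direct sum of $\Ga$-stable free $\Zp$-modules of rank one (Iwasawa and Sims \cite{IS}; see also \cite[Section 10.3]{Wash}).
\item[(iii)] The cup products of pairs of elements of $\E(F)$ generate
\[ H^2(G_S,\mu_p^{\ot 2})\cong\Cl(\Op_F)\ot\mu_p.\]
This was conjectured by McCallum and Sharifi \cite{MS} and verified in this range by Sharifi \cite{ShE}.
\end{itemize}

\begin{theorem} \label{dimension two}
Let $p<1000$ be an irregular prime and $F=\Q(\mu_p)$. There is an admissible extension $F_\infty/F$ with non-commutative Galois group $\Zp\rtimes\Zp$ which is unramified outside $p$, is totally ramified at $p$ and satisfies $\mathrm{(L)}$, and for which $U(F^{\cyc}/F)/U(F_\infty/F)$ is infinite.
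\end{theorem}

\begin{proof}
By (i) and (iii), there are elements $u$ and $u'$ of the form $1-\zeta^j$ such that $u\cup u'$ is nonzero in $H^2(G_S,\mu_p^{\ot 2})$. Both belong to $U(F^{\cyc}/F)$. By Shapiro's lemma, $u'$ lifts to a class $\tilde c\in H^1(G_S,\La(\iota)(1))$, and then
\[ 0\neq u\cup\tilde c\in H^2(G_S,\La(\iota)(2)).\]
The last module is $X(1)$, with the action of $\Ga$ inverted. By (ii), it is a direct sum of $\La$-modules which are free of rank one over $\Zp$. Choose a summand in which $u\cup\tilde c$ has a nonzero component, and let $\psi:\Ga\lra1+p\Zp$ give the action on it. The projection to this summand factors through
\[ H^2(G_S,\La(\iota)(2))\ot_{\La,\psi}\Zp=H^2(G_S,V(1)),\qquad V=\Zp(\psi\kappa),\]
where the equality holds because $G_S$ has $p$-cohomological dimension at most two. So, if $c\in H^1(G_S,V)$ is the image of $\tilde c$, then $u\cup c$ has infinite order. As $H^2(G_S,\Zp(1))$ is finite, the character $\psi\kappa$ is nontrivial.

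A cocycle representing $c$ defines a homomorphism $G_S\lra V\rtimes\Ga$. Let $F_\infty$ be the fixed field of its kernel. The Frattini quotient of $V\rtimes\Ga$ is $V/pV\times\Ga/\Ga^p$, and the induced map to this quotient cuts out the field $F(\zeta^{1/p},u'^{1/p})$. Since $u'$ is a uniformizer at the prime above $p$, this field has degree $p^2$ over $F$, and each of its subextensions of degree $p$ is ramified at that prime. Thus the inertia group surjects onto the Frattini quotient, and hence onto $V\rtimes\Ga$.

It follows that $\Gal(F_\infty/F)=V\rtimes\Ga$ and that $F_\infty/F$ is totally ramified at $p$. Since $\psi\kappa\neq 1$, the group is non-commutative and $V_\Ga$ is finite, which gives (L). By Lemma \ref{obstruction}, no positive power of $u$ lies in $U(F_\infty/F)$.
\end{proof}

\begin{corollary}
Let $p<1000$ and $F=\Q(\mu_p)$. The group $U(F_\infty/F)$ has finite index in $\E(F)$ for every admissible pro-$p$ extension $F_\infty/F$ unramified outside $p$ if and only if $p$ is regular.
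\end{corollary}

\begin{proof}
Theorem \ref{dimension two} covers the irregular primes. Suppose that $p$ is regular, so that $H^2(G_S,\mu_p)=0$. Let $L\subseteq F_S$ be a finite Galois $p$-extension of $F$, and let $I$ be the augmentation ideal of $\Zp[\Gal(L/F)]$. Each module $(I/p^nI)(1)$ is a successive extension of copies of $\mu_p$, and so $H^2(G_S,I(1))=0$. By Shapiro's lemma, the norm $\E(L)\lra\E(F)$ is surjective.
\end{proof}

\subsection{A finiteness criterion} \label{nilpotent subsection}

Both of our constructions take their coefficient module from a zero of a cyclotomic Iwasawa module. We now show that, for nilpotent towers, a relation of this kind is necessary.

Let $F_\infty/F$ be an admissible extension which is unramified outside $S$, where $S$ contains the places above $p$ and $\infty$. Put $H=\Gal(F_\infty/F^{\cyc})$, and let $\ga$ be a topological generator of $\Ga=\Gal(F^{\cyc}/F)$.

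\begin{proposition} \label{nilpotent}
Suppose that $H$ is a nilpotent pro-$p$ group and that the $\mu$-invariant of $F^{\cyc}/F$ is zero. Assume that $\alpha_1\cdots\alpha_j\beta\neq1$ whenever $j\geq 1$, the $\alpha_i$ are eigenvalues of $\ga$ on $H^{\ab}$, and $\beta$ is an eigenvalue of $\ga$ on $H^2_{\Iw}(F^{\cyc})$. Then $U(F^{\cyc}/F)/U(F_\infty/F)$ is finite.
\end{proposition}

\begin{proof}
We have the descent spectral sequence
\[ H_i\big(H,H^j_{\Iw}(F_\infty)\big)\Longrightarrow H^{j-i}_{\Iw}(F^{\cyc})\]
(see \cite[Proposition 1.6.5]{FK}), in which only $j=1$ and $j=2$ contribute. It gives an isomorphism $H^2_{\Iw}(F_\infty)_H\cong H^2_{\Iw}(F^{\cyc})$ and an exact sequence of $\Ga$-modules
\[ H^1_{\Iw}(F_\infty)_H\lra H^1_{\Iw}(F^{\cyc})\lra H_1\big(H,H^2_{\Iw}(F_\infty)\big)\lra 0.\]
By Nakayama's lemma, $H^2_{\Iw}(F_\infty)$ is finitely generated over $\Zp\ps{H}$. Lemma \ref{eigenvalues}, applied to a lift of $\ga$, now shows that $H_1(H,H^2_{\Iw}(F_\infty))_\Ga$ is finite.

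The residue degree in $F^{\cyc}/F$ of a finite prime not above $p$ is divisible by every power of $p$. Hence a norm compatible system of $S$-units in $F^{\cyc}$ or in $F_\infty$ consists of $p$-units. The images of $H^1_{\Iw}(F^{\cyc})$ and $H^1_{\Iw}(F_\infty)$ in $H^1(G_S(F),\Zp(1))$ are therefore $U(F^{\cyc}/F)$ and $U(F_\infty/F)$. By the exact sequence, $U(F^{\cyc}/F)/U(F_\infty/F)$ is a quotient of $H_1(H,H^2_{\Iw}(F_\infty))_\Ga$.
\end{proof}

The last corollary uses the finiteness of the even $K$-groups of $\Op_F$, as does Kato's proof for Kummer towers. Kato needs no assumption on $\mu$. On the other hand, his group $H$ is abelian, while ours may have any nilpotency class.

\begin{corollary} \label{mixed Tate}
Suppose that $\mu_p\subseteq F$ and that the $\mu$-invariant of $F^{\cyc}/F$ is zero, and let $\kappa$ be the cyclotomic character of $\Ga$. Assume that $H$ is a nilpotent pro-$p$ group and that each eigenvalue of $\ga$ on $H^{\ab}$ equals $\kappa(\ga)^r$ for some integer $r\geq 1$. Then $U(F^{\cyc}/F)/U(F_\infty/F)$ is finite.
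\end{corollary}

\begin{proof}
For $r\geq 1$, the group
\[ \big(H^2_{\Iw}(F^{\cyc})(r)\big)_\Ga\cong H^2(G_S(F),\Zp(r+1))\]
is finite by a theorem of Soul\'e \cite{Sou}. Thus $\kappa(\ga)^r\beta\neq 1$ for every eigenvalue $\beta$ of $\ga$ on $H^2_{\Iw}(F^{\cyc})$, and Proposition \ref{nilpotent} applies.
\end{proof}

\end{document}
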